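\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\renewcommand{\P}{\mathbb P}
\newcommand{\Sph}{\mathbb S}
\newcommand{\EE}{\mathcal E}
\newcommand{\BB}{\mathcal B}
\newcommand{\LL}{\mathcal L}
\newcommand{\TT}{\mathcal T}
\newcommand{\ZZ}{\mathcal Z}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\p}{\partial}
\newcommand{\ep}{\epsilon}
\newcommand{\de}{\delta}
\newcommand{\De}{\Delta}
\newcommand{\Ga}{\Gamma}
\newcommand{\Om}{\Omega}
\newcommand{\al}{\alpha}
\newcommand{\nab}{\nabla}
\newcommand{\les}{\lesssim}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
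\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Incompressible Schr\"odinger flow]{A short proof of global regularity and scattering for the incompressible Schr\"odinger flow in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The incompressible Schr\"odinger flow couples the Navier--Stokes equations to a transported Schr\"odinger map into the sphere. Huang and Zhao proved that, in three dimensions, small localized data give global solutions which scatter.

We give a short, self-contained proof of their theorem. A single energy inequality for the difference of two solutions, applied to a solution and its images under the symmetries of the system, yields all the Sobolev and vector field bounds. Decay then follows from an inequality at fixed time. No gauge, frequency decomposition or weighted estimate of the profile is needed.
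\end{abstract}

\maketitle

\section{Introduction}

We study the Cauchy problem for the incompressible Schr\"odinger flow
\begin{equation}\label{sys}
\left\{\begin{aligned}
&\p_t u+u\cdot\nab u+\nab P=\De u-\div(\nab\phi\odot\nab\phi),\\
&\div u=0,\\
&\p_t\phi+u\cdot\nab\phi=\phi\times\De\phi,\\
&(u,\phi)\big|_{t=0}=(u_0,\phi_0)
\end{aligned}\right.
\end{equation}
on $[0,\infty)\times\R^3$. The unknowns are the velocity $u\in\R^3$, the pressure $P$ and the magnetization $\phi\in\Sph^2\subset\R^3$, and $(\nab\phi\odot\nab\phi)_{jl}=\p_j\phi\cdot\p_l\phi$.

Transported Schr\"odinger maps occur in the fluid simulations of Chern--Kn\"oppel--Pinkall--Schr\"oder--Wei\ss mann \cite{Chern}. One also obtains \eqref{sys} from the equations of magnetoelasticity, studied for instance by Jiang--Liu--Luo \cite{JLL}, by neglecting elasticity and Gilbert damping.

For Schr\"odinger maps without transport, local solutions were constructed by Sulem--Sulem--Bardos \cite{SSB}, Ding--Wang \cite{DW} and McGahagan \cite{M}. Global results for small data in critical spaces are due to Ionescu--Kenig \cite{IK}, Bejenaru \cite{B} and Bejenaru--Ionescu--Kenig--Tataru \cite{BIKT}. The transport term adds a quadratic nonlinearity containing a derivative. Schr\"odinger equations with such terms were treated in dimensions three and higher by Hayashi--Miao--Naumkin \cite{HMN}.

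For the coupled system, Huang \cite{Hu} proved local existence and uniqueness, and Huang--Zhao \cite{HZ} proved global regularity and scattering for small localized data in three dimensions. Later, Hao--Huang--Jiang--Zhao \cite{HHJZ} treated inviscid magnetoelasticity in the Coulomb gauge, and Huang--Sun--Zhao \cite{HSZ} treated \eqref{sys} in two dimensions in the caloric gauge. To our knowledge, the argument of \cite{HZ} is the only earlier proof of the theorem below.

\subsection{The main theorem}
The system is invariant under translations, rotations and the scaling $(u,\phi)\mapsto(\lambda u,\phi)(\lambda^2t,\lambda x)$. Accordingly, let $\Om=x\times\nab$, $S=2t\p_t+x\cdot\nab$, and
\[
\ZZ=\{\p_t,\p_1,\p_2,\p_3,\Om_1,\Om_2,\Om_3,S\},\qquad
\ZZ_0=\{\p_1,\p_2,\p_3,\Om_1,\Om_2,\Om_3,x\cdot\nab\}.
\]
For $Q\in\Sph^2$, let $H^4_Q$ be the set of maps $\phi:\R^3\to\Sph^2$ with $\phi-Q\in H^4$. The pressure is eliminated by the Leray projection. By a \emph{solution} we mean a distributional solution such that $(u,\phi-Q)$, as a function of $t$, is continuous in $L^2$ and locally bounded in $H^3\times H^4$. Its time derivative is then given at every time by the equations, and is locally bounded in $H^1\times H^2$.

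Our purpose is to give a simple proof of the following result, which is \cite[Theorem 1.1]{HZ}.

\begin{thm}[Small data global regularity and scattering]\label{main}
Let $Q\in\Sph^2$ and let $\ep_0>0$ be sufficiently small. Suppose that $(u_0,\phi_0)\in H^3\times H^4_Q$, $\div u_0=0$, and
\begin{equation}\label{data}
\|(u_0,\phi_0-Q)\|_{H^3\times H^4}+\sum_{\Ga_0\in\ZZ_0}\|(\Ga_0u_0,\nab\Ga_0\phi_0)\|_{H^1}\le\ep_0 .
\end{equation}
Then \eqref{sys} has a unique global solution. For every $t\ge0$,
\begin{equation}\label{bound}
\begin{aligned}
&\|(u,\phi-Q)(t)\|_{H^3\times H^4}+\|\nab u\|_{L^2([0,t];H^3)}\\
&\qquad+\sum_{\Ga\in\ZZ}\Big\{\|(\Ga u,\nab\Ga\phi)(t)\|_{H^1}+\|\nab\Ga u\|_{L^2([0,t];H^1)}\Big\}\les\ep_0 .
\end{aligned}
\end{equation}
The solution tends uniformly to $(0,Q)$:
\begin{equation}\label{decay}
\lim_{t\to\infty}\big(\|u(t)\|_{L^\infty}+\|\phi(t)-Q\|_{L^\infty}\big)=0 .
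\end{equation}
Finally, there are an orthonormal basis $v_\infty,w_\infty$ of $T_Q\Sph^2$ and $\Psi_\infty\in H^1(\R^3;\C^3)$ such that, for $j=1,2,3$,
\begin{equation}\label{scatter}
\lim_{t\to\infty}\|\p_j\phi-v_\infty\Re(e^{it\De}\Psi_{\infty,j})-w_\infty\Im(e^{it\De}\Psi_{\infty,j})\|_{H^1}=0 .
\end{equation}
\end{thm}

\begin{rem}
Our field $S$ is the one defined in \cite[Sections 1.2 and 3.2]{HZ}. In \cite[Section 1.1]{HZ} it is printed without the factor $2$. Remark \ref{misprint} shows that this factor is necessary.
\end{rem}

\subsection{Main ideas}
The proof in \cite{HZ} works in the Coulomb gauge. It transfers weighted norms to and from the moving frame, proves decay rates for the gauged field, the velocity and the connection, and closes a second bootstrap for the profile by Littlewood--Paley decomposition and integration by parts in frequency. We keep two ideas from that proof: the choice of the fields $\ZZ$, and the use of an inequality of \cite{HMN} to turn bounds for $S$ and $\Om$ into decay. The rest is replaced by the following two observations about the stereographic coordinate $z$ of $\phi$.

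\emph{1. One energy estimate suffices.} We estimate the difference of two solutions in the norm $\|(u-u',\nab(z-z'))\|_{H^1}$. The weight $(1+|z|^2)^{-1}(1+|z'|^2)^{-1}$, which comes from the chordal distance on the sphere, removes the loss of a derivative. Comparing a solution with its translates, rotations and dilations bounds every $\Ga u$ and $\nab\Ga z$, and shows at the same time that their norms are finite. The case $\Ga=\p_t$ gives the $H^3\times H^4$ bound through the equations. Uniqueness follows from the same estimate.

\emph{2. Decay is obtained by absorption at fixed time.} Let $\de=\|\nab^2z\|_{W^{1,6}}$. By interpolation, the nonlinear terms of both equations are $O(\de^{4/3}+\|\nab u\|_{H^1}^2)$. The inequality of \cite{HMN} therefore gives
\[
\de\les\ep_0t^{-1}+\de^{4/3}+\|\nab u\|_{H^1}^2 .
\]
The middle term is absorbed, and the last term is bounded and integrable by the energy estimate. Hence $\de^{4/3}$ is integrable in time, which is what the energy estimate requires of $z$. No pointwise decay rate for $u$ is needed.

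The individual tools have precedents. The stereographic form of the equation is classical \cite{SSB,IK,B}, and is used in \cite{HSZ} to identify the asymptotics. Weighted energies for first order coefficients whose real part is a gradient appear in Ozawa--Zhai \cite{OZ}, and geometric comparison of two Schr\"odinger maps appears in \cite{M}. Our use of symmetries is a finite difference version of estimating vector fields through the linearized equation, as in Ifrim--Tataru \cite{IT}. Top order norms are recovered from the time derivative in Chen--Wang--Wang \cite{CWW}, and we construct solutions by parabolic regularization as in \cite{DW,Hu}. No result from these papers is assumed.

\subsection{Notations}
We write $a\les b$ for $a\le Cb$, where $C$ is absolute unless stated otherwise. We abbreviate $\|\cdot\|_{L^p(\R^3)}$ to $\|\cdot\|_p$ and denote the Leray projection by $\P$. The dot product of complex vectors is bilinear, and ``smooth'' is meant in the real sense.

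We use the Sobolev and Gagliardo--Nirenberg inequalities \cite{N} and the following standard facts for integers $m\ge2$; see \cite[Chapter 13]{T}. First,
\begin{equation}\label{moser}
\|f_1f_2\|_{H^m}\les\|f_1\|_\infty\|f_2\|_{H^m}+\|f_1\|_{H^m}\|f_2\|_\infty ,
\end{equation}
so that $H^m$ is an algebra. Second, if $G$ is smooth, then $f\mapsto G(f)-G(0)$ is Lipschitz on bounded subsets of $H^m$.

\subsection{Outline}
Section \ref{sec-eq} introduces the regularized equations and their symmetries. Section \ref{sec-sp} contains the product estimates and states the bootstrap proposition. Section \ref{sec-dec} derives decay from the energy bounds. Section \ref{sec-pf} proves the energy bounds and then the theorem.

\section{The stereographic equations}\label{sec-eq}

After a rotation of the target we may assume that $Q=e_3$. Away from $-Q$, put
\[
z=\frac{\phi_1+i\phi_2}{1+\phi_3},\qquad
\phi=\Phi(z)=\frac{(2\Re z,\,2\Im z,\,1-|z|^2)}{1+|z|^2},
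\]
and let
\[
\mu(z)=\frac{4}{(1+|z|^2)^2},\qquad g(z)=\frac{2\bar z}{1+|z|^2},\qquad
\sigma(z)=\mu(z)\Re(\nab z\otimes\nab\bar z).
\]
The metric of the sphere is $\mu(z)|dz|^2$, so $\nab\phi\odot\nab\phi=\sigma(z)$. In this chart the operator $\phi\times{}$ on tangent vectors is multiplication by $i$, and the tangential part of $\De\phi$ is $\De z-g(z)\nab z\cdot\nab z$. Thus \eqref{sys} is the case $\eta=0$ of
\begin{equation}\label{eq}
\left\{\begin{aligned}
\p_tu-\De u&=F:=-\P\div\big(u\otimes u+\sigma(z)\big),\qquad\div u=0,\\
\p_tz-\kappa\De z&=N:=-u\cdot\nab z-\kappa\,g(z)\nab z\cdot\nab z,
\end{aligned}\right.
\end{equation}
where $\kappa=i+\eta$ and $0\le\eta\le1$. Solutions of \eqref{eq} are defined as before, with $z$ in place of $\phi-Q$. The damping $\eta$ makes local existence elementary. Outside the next lemma, all constants are independent of $\eta$.

\begin{lemma}[Local solution]\label{local}
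Let $\eta>0$, $(u_0,z_0)\in H^3\times H^4$ and $\div u_0=0$. Then \eqref{eq} has a unique solution in $C([0,T];H^3\times H^4)\cap C^1([0,T];H^1\times H^2)$, where $T>0$ depends only on $\eta$ and a bound for the norm of the data.
\end{lemma}

\begin{proof}
The map $(u,z)\mapsto(F,N)$ is Lipschitz from bounded subsets of $H^3\times H^4$ to $H^2\times H^3$. The operators $e^{t\De}$ and $e^{t\kappa\De}$ map $H^m$ to $H^{m+1}$ with norm $O(1+(\eta t)^{-1/2})$. This is integrable at $t=0$, so the Duhamel map is a contraction on a ball of $C([0,T];H^3\times H^4)$ for small $T$. The equations give the $C^1$ regularity.
\end{proof}

Since $H^2$ is an algebra, we also have
\begin{equation}\label{crude}
\|F\|_{H^1}+\|N\|_{H^2}\les\|(u,z)\|_{H^2\times H^3}^2\qquad\text{if }\|z\|_{H^2}\les1 .
\end{equation}

To each $\Ga\in\ZZ$ we associate transformations $\TT_h$ which take solutions of \eqref{eq} to solutions. For $\Ga=\p_t,\p_j,\Om_j,S$ respectively, $\TT_h(u,z)(t,x)$ is
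\begin{equation}\label{sym}
(u,z)(t+h,x),\quad(u,z)(t,x+he_j),\quad(R_h^{-1}u,z)(t,R_hx),\quad(e^hu,z)(e^{2h}t,e^hx),
\end{equation}
where $R_h$ is the rotation through the angle $h$ about $e_j$. For the solutions of Lemma \ref{local} we have, at each time and in the sense of distributions,
\begin{equation}\label{gen}
\lim_{h\downarrow0}h^{-1}\big(\TT_h(u,z)-(u,z)\big)=(\Ga u+A_\Ga u,\ \Ga z),
\end{equation}
where $A_\Ga$ is a constant matrix.

\section{Function spaces and the main proposition}\label{sec-sp}

\subsection{Function spaces and product estimates}
Let
\[
W=W^{1,6}(\R^3),\qquad X=\{f\in L^6:\nab f\in H^1\},\qquad\|f\|_X=\|\nab f\|_{H^1},
\]
with $\|f\|_X=\infty$ if $f\notin X$. By Sobolev embedding, $H^2\subset X\subset W\subset L^\infty$, and $W$ is an algebra. H\"older's inequality and $H^1\subset L^3$ give
\begin{align}
\|f_1f_2\|_{H^1}&\les\|f_1\|_W\|f_2\|_{H^1},\label{P1}\\
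\|f_1f_2\|_{H^1}&\les\|f_1\|_W\|f_2\|_{W^{1,3}}\les\|f_1\|_W\|f_2\|_{H^1}^{1/2}\|f_2\|_W^{1/2}.\label{P2}
\end{align}
By \eqref{P1}, $X$ is also an algebra.

Let $G$ be smooth and let $f,f'$ range over a bounded subset of $H^2$. Then $G(f)-G(0)$ is bounded in $H^2$. Hence, for $Y=H^1$, $W$ or $X$,
\begin{equation}\label{comp}
\|G(f)f_1\|_Y\les\|f_1\|_Y,\qquad\|G(f)-G(f')\|_Y\les\|f-f'\|_Y ,
\end{equation}
with constants depending on $G$ and the bounded set. The second bound follows from the first, applied to $DG$ along the segment from $f'$ to $f$.

Decay will be measured by
\[
\de=\|\nab^2z\|_W,\qquad k=\de^{4/3}+\|\nab u\|_\infty+\|\nab^2u\|_3 .
\]
Both are bounded on bounded subsets of $H^3\times H^4$. The same quantities for a second pair $(u',z')$ are denoted by $\de'$ and $k'$.

\begin{lemma}[Nonlinear estimates]\label{nonlin}
Let $(u,z)$ and $(u',z')$ have norm at most $M$ in $H^3\times H^4$, and let $v\in H^2$ be a vector field. With constants depending only on $M$,
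\begin{align}
\|\nab^jz\|_W&\les\de^{(j+1)/3},\qquad j=0,1,2,\label{interp}\\
\|\nab z\otimes\nab z'\|_X&\les(\de+\de')^{4/3},\label{quad}\\
\|v\cdot\nab z\|_X&\les\de^{2/3}\|v\|_X+\de^{4/3}\|v\|_{H^1},\label{transp}\\
\|F\|_{H^1}+\|N\|_X&\les\|u\|_X^2+\de^{4/3}.\label{FN}
\end{align}
\end{lemma}

\begin{proof}
Since $\de\les1$, the bound \eqref{interp} follows from the Gagliardo--Nirenberg inequalities
\[
\|z\|_6\les\|z\|_2^{2/3}\|\nab^2z\|_6^{1/3},\qquad
\|\nab z\|_6\les\|z\|_2^{1/3}\|\nab^2z\|_6^{2/3}.
\]
By \eqref{P2} and \eqref{interp}, $\|\nab^2z\otimes\nab z'\|_{H^1}\les\de(\de')^{1/3}$. This and the symmetric bound give \eqref{quad}. By \eqref{P1} and \eqref{P2},
\[
\|v\cdot\nab z\|_X\les\de^{2/3}\|v\|_X+\de\|v\|_X^{1/2}\|v\|_{H^1}^{1/2}.
\]
The last term is the geometric mean of the two terms on the right of \eqref{transp}, so \eqref{transp} follows. Finally, \eqref{comp} and \eqref{quad} with $z'=z$ or $\bar z$ show that $\sigma(z)$ and $g(z)\nab z\cdot\nab z$ are $O(\de^{4/3})$ in $X$. Together with $\|u\otimes u\|_X\les\|u\|_X^2$ and \eqref{transp} for $v=u$, this proves \eqref{FN}.
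\end{proof}

\subsection{The main bootstrap proposition}
We first pass the hypothesis to the chart.

\begin{lemma}[Bounds for $z_0$]\label{datalem}
Under the assumptions of Theorem \ref{main}, $z_0=\Phi^{-1}(\phi_0)$ satisfies
\begin{equation}\label{dataz}
\|(u_0,z_0)\|_{H^3\times H^4}+\sum_{\Ga_0\in\ZZ_0}\|(\Ga_0u_0,\Ga_0z_0)\|_{H^1\times X}\les\ep_0 .
\end{equation}
\end{lemma}

\begin{proof}
As $\phi_0$ is uniformly close to $Q$, we have $z_0=G(\phi_0-Q)$ for a fixed smooth $G$ with $G(0)=0$. This gives the $H^4$ bound. Since $\nab\Ga_0\phi_0\in L^2$, the function $\Ga_0\phi_0$ differs from an $L^6$ function by a constant. The constant is zero, because $|\Ga_0\phi_0|\le(1+|x|)|\nab\phi_0|$ has mean $O(r^{-1/2})$ on large balls $\{|x|<r\}$. So $\|\Ga_0\phi_0\|_X\le\ep_0$, and \eqref{comp} applies to $\Ga_0z_0=DG(\phi_0-Q)\Ga_0\phi_0$.
\end{proof}

For a solution of \eqref{eq}, define the generalized energy and the bootstrap quantity by
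\begin{align*}
\EE(t)&=\|(u,z)(t)\|_{H^3\times H^4}+\|\nab u\|_{L^2([0,t];H^3)}\\
&\quad+\sum_{\Ga\in\ZZ}\Big\{\|(\Ga u,\Ga z)(t)\|_{H^1\times X}+\|\nab\Ga u\|_{L^2([0,t];H^1)}\Big\},\\
\BB(t)&=\|(u,z)(t)\|_{H^3\times H^4}+\int_0^tk(s)\,ds .
\end{align*}
Note that $\BB$ contains no weights. We never assume in the bootstrap that $\EE$ is finite.

\begin{prop}[Bootstrap proposition]\label{boot}
Let $0<\eta\le1$, and let $(u,z)\in C([0,T);H^3\times H^4)$ solve \eqref{eq} with data satisfying \eqref{dataz}, where $\ep_0$ is sufficiently small. If $\BB\le1$ on $[0,T)$, then $\EE+\BB\les\ep_0$ on $[0,T)$.
\end{prop}

\section{Decay of the map and the velocity field}\label{sec-dec}

For $\eta=0$ the following inequality is due to Hayashi--Miao--Naumkin \cite[Lemma 2.4]{HMN}.

\begin{lemma}\label{KS}
Let $t>0$, and let $f\in H^2$ satisfy $x\cdot\nab f,\ \Om f\in L^2$. Then
\[
t\|\nab f\|_6\les\|(x\cdot\nab+2t\kappa\De)f\|_2+\|\Om f\|_2 .
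\]
\end{lemma}

\begin{proof}
The vector field $V=e^{-i|x|^2/(4t)}\nab f\in L^2$ satisfies
\[
2t|\div V|=|(x\cdot\nab+2it\De)f|,\qquad 2t|\curl V|=|\Om f| .
\]
Since $\|V\|_6\les\|\nab V\|_2\le\|\div V\|_2+\|\curl V\|_2$, this proves the case $\eta=0$. Integration by parts, with a cutoff at $|x|\sim r\to\infty$, gives
\[
\Re\int(x\cdot\nab f+2it\De f)\,\De\bar f\,dx=\frac12\|\nab f\|_2^2\ge0 .
\]
Therefore adding $2t\eta\De f$ to $(x\cdot\nab+2it\De)f$ does not decrease its $L^2$ norm.
\end{proof}

\begin{lemma}[Integrated decay]\label{dec}
Let $0\le\eta\le1$, and let $(u,z)$ solve \eqref{eq} with $\EE\le\ep$ on $[0,T)$, where $T\le\infty$. If $\ep$ is sufficiently small, then
\begin{gather}
\int_0^T\big(\de^{4/3}+\|F\|_{H^1}+\|N\|_X\big)\,dt\les\ep^{4/3},\label{int1}\\
\int_0^Tk\,dt\les\ep .\label{int2}
\end{gather}
\end{lemma}

\begin{proof}
Let $f=\p^\al z$ be a spatial derivative with $1\le|\al|\le2$. By \eqref{eq},
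\[
(x\cdot\nab+2t\kappa\De)f=Sf-2t\,\p^\al N .
\]
The commutators of $\p^\al$ with $S$ and $\Om$ are constant coefficient operators of order $|\al|$, so $\|Sf\|_2+\|\Om f\|_2\les\ep$. In particular $x\cdot\nab f\in L^2$. Lemma \ref{KS} and \eqref{FN} now give
\[
\de\les\ep t^{-1}+\|N\|_X\les\ep t^{-1}+\|u\|_X^2+\de^{4/3}.
\]
We also have $\de\les\|z\|_{H^4}\le\ep$. This allows us to absorb the last term and covers $t\le1$. Hence
\[
\de\les\ep(1+t)^{-1}+\|u\|_X^2 .
\]
Since $\|u\|_X\les\ep$ and $\int_0^T\|u\|_X^2\,dt\les\ep^2$, we get $\int_0^T\de^{4/3}dt\les\ep^{4/3}$. Then \eqref{FN} gives \eqref{int1}.

For the velocity, Young's inequality for the heat kernel gives
\[
\|\nab e^{t\De}v\|_\infty+\|\nab^2e^{t\De}v\|_3\les\min\big\{t^{-3/4}\|\nab v\|_2,\ t^{-5/4}\|v\|_2\big\}.
\]
The integral of the right side over $t>0$ is $O(\|v\|_{H^1})$. By Duhamel's formula,
\[
\int_0^T\big(\|\nab u\|_\infty+\|\nab^2u\|_3\big)\,dt\les\|u(0)\|_{H^1}+\int_0^T\|F\|_{H^1}\,dt\les\ep ,
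\]
which proves \eqref{int2}.
\end{proof}

\section{Proof of Proposition \ref{boot} and Theorem \ref{main}}\label{sec-pf}

The next proposition is the only energy estimate in the paper. It requires neither smallness nor localization.

\begin{prop}[Difference estimate]\label{stab}
Let $(u,z)$ and $(u',z')$ solve \eqref{eq} with the same $\eta\in[0,1]$, and suppose that both satisfy $\BB\le M$ on $[0,T]$. Put $U=u-u'$ and $\zeta=z-z'$. Then for $t\le T$, with constants depending only on $M$,
\begin{gather}
\|(U,\zeta)(t)\|_{H^1\times X}+\|\nab U\|_{L^2([0,t];H^1)}\les\|(U,\zeta)(0)\|_{H^1\times X},\label{lip}\\
\|z(t)\|_2\les\|z(0)\|_2 .\label{mass}
\end{gather}
\end{prop}

\begin{proof}
Write $\rho=\de+\de'$ and $K=k+k'$, so that $\rho\les1$ and $\rho^{4/3}\les K$. Set
\[
B=g(z)\nab z+g(z')\nab z',\qquad\LL=\p_t+u\cdot\nab-\kappa(\De-B\cdot\nab).
\]
Subtracting the equations for $z$ and $z'$ gives
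\begin{equation}\label{zeta}
\LL\zeta=-U\cdot\nab z'-\kappa\big(g(z)-g(z')\big)\nab z\cdot\nab z' .
\end{equation}
Since $g(0)=0$, we have $\|\nab(g(z)\nab z)\|_W\les\|z\|_W\|\nab^2z\|_W+\|\nab z\|_W^2$. Hence, by \eqref{interp},
\begin{equation}\label{Bbd}
\|B\|_W^2+\|\nab B\|_W\les\rho^{4/3}\les K .
\end{equation}

\emph{(i) A weighted $L^2$ inequality for $\LL$.} Let
\[
\omega=\frac{1}{(1+|z|^2)(1+|z'|^2)},\qquad b=\Im B .
\]
Then $1\les\omega\le1$ and $\nab\omega=-\omega\Re B$, so that
\[
\omega(\De f-B\cdot\nab f)=\div(\omega\nab f)-i\omega\,b\cdot\nab f .
\]
Let $f(t)$ be bounded in $H^2$ and Lipschitz in $L^2$. Integrating by parts and using $\div u=0$, we find for almost every $t$
\begin{align*}
\frac{d}{dt}\int\omega|f|^2dx
&=2\Re\int\omega\bar f\,\LL f\,dx+\int\big(\p_t\omega+u\cdot\nab\omega-\div(\omega b)\big)|f|^2dx\\
&\quad-2\eta\int\omega\big(|\nab f|^2-\Im(\bar f\,b\cdot\nab f)\big)\,dx .
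\end{align*}
The last line is at most $\frac12\int|b|^2|f|^2dx$, and $|b|^2+|\div(\omega b)|\les K$ by \eqref{Bbd}. By \eqref{eq} and \eqref{interp}, $|z|\les\rho^{1/3}$ and $|(\p_t+u\cdot\nab)z|\les\rho$, and the same holds for $(u',z')$. Therefore
\begin{align*}
|\p_t\omega+u\cdot\nab\omega|
&\les|z||(\p_t+u\cdot\nab)z|+|z'||(\p_t+u'\cdot\nab)z'|+|U||\nab z'|\\
&\les K+K^{1/2}\|U\|_X .
\end{align*}
We conclude that
\begin{equation}\label{L2}
\frac{d}{dt}\int\omega|f|^2dx\les\|f\|_2\|\LL f\|_2+\big(K+K^{1/2}\|U\|_X\big)\|f\|_2^2 .
\end{equation}
In the special case $(u',z')=(0,0)$, the term $|U||\nab z'|$ vanishes, so $K^{1/2}\|U\|_X$ can be dropped from \eqref{L2}. In that case $\LL z=0$, and Gronwall's inequality with $f=z$ proves \eqref{mass}.

\emph{(ii) The map.} Let $1\le|\al|\le2$. By \eqref{zeta}, \eqref{transp}, \eqref{quad}, \eqref{comp} and the algebra property of $X$,
\[
\|\p^\al\LL\zeta\|_2\les K\|(U,\zeta)\|_{H^1\times X}+K^{1/2}\|U\|_X .
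\]
The only variable coefficient term of $\LL$ is $(u+\kappa B)\cdot\nab$. Thus, by \eqref{Bbd},
\begin{align*}
\|[\LL,\p^\al]\zeta\|_2
&\les\|(\nab u,\nab B)\|_\infty\|\zeta\|_X+\|\nab^2u\|_3\|\nab\zeta\|_6+\|\nab^2B\|_6\|\nab\zeta\|_3\\
&\les K\|\zeta\|_X .
\end{align*}
Define
\[
E=\|U\|_{H^1}^2+\sum_{1\le|\al|\le2}\int\omega|\p^\al\zeta|^2dx ,
\]
which is comparable to $\|(U,\zeta)\|_{H^1\times X}^2$. We apply \eqref{L2} to $f=\p^\al\zeta$. Since $E\les1$, this gives
\begin{equation}\label{Ez}
\frac{d}{dt}\int\omega|\p^\al\zeta|^2dx\les KE+(KE)^{1/2}\|U\|_X .
\end{equation}

\emph{(iii) The velocity.} We take the $H^1$ inner product of
\[
\p_tU-\De U=-\P\big(u\cdot\nab U+U\cdot\nab u'+\div(\sigma(z)-\sigma(z'))\big)
\]
with $U=\P U$. Since $\div u=0$ and $H^1\subset L^6$,
\[
|\langle u\cdot\nab U+U\cdot\nab u',U\rangle_{H^1}|\les\big(\|\nab u\|_\infty+\|\nab u'\|_\infty+\|\nab^2u'\|_3\big)\|U\|_{H^1}^2\les KE .
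\]
Moreover,
\[
\sigma(z)-\sigma(z')=\big(\mu(z)-\mu(z')\big)\Re(\nab z\otimes\nab\bar z)+\mu(z')\Re(\nab\zeta\otimes\nab\bar z+\nab z'\otimes\nab\bar\zeta).
\]
By \eqref{P1}, \eqref{comp} and \eqref{interp}, its $H^1$ norm is $O(\rho^{2/3}\|\zeta\|_X)$. After moving the divergence onto $U$, we obtain
\begin{equation}\label{EU}
\frac{d}{dt}\|U\|_{H^1}^2+2\|U\|_X^2\les KE+(KE)^{1/2}\|U\|_X .
\end{equation}
Adding \eqref{Ez} and \eqref{EU} and using Young's inequality gives
\[
\frac{dE}{dt}+\|U\|_X^2\les KE .
\]
As $\int_0^TK\,dt\le2M$, Gronwall's inequality proves \eqref{lip}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{boot}]
Comparing with the zero solution in Proposition \ref{stab}, we get
\begin{equation}\label{low}
\|(u,z)(t)\|_{H^1\times H^2}+\|\nab u\|_{L^2([0,t];H^1)}\les\ep_0 .
\end{equation}

Next fix $t<T$ and $\Ga\in\ZZ$, and let $\TT_h$ be as in \eqref{sym}. For small $h>0$, the solution $\TT_h(u,z)$ is defined on $[0,t]$ and satisfies $\BB\les1$ there. We claim that, for small $h>0$,
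\begin{equation}\label{inc}
\big\|\big(\TT_h(u,z)-(u,z)\big)(0)\big\|_{H^1\times X}\les h\ep_0 .
\end{equation}
If $\Ga=\p_t$, this holds because $(u,z)$ is $C^1$ in $H^1\times H^2$, with derivative $O(\ep_0)$ at time zero by \eqref{eq}, \eqref{crude} and \eqref{dataz}. In the other cases, $\TT_h$ acts on the data as a one-parameter group which is uniformly bounded on $H^1\times X$ for $|h|\le1$. With the corresponding $\Ga_0\in\ZZ_0$,
\[
\TT_h(u_0,z_0)-(u_0,z_0)=\int_0^h\TT_s(\Ga_0u_0+A_\Ga u_0,\ \Ga_0z_0)\,ds ,
\]
so \eqref{inc} follows from \eqref{dataz}.

Apply \eqref{lip} to $\TT_h(u,z)$ and $(u,z)$, divide by $h$, and let $h\downarrow0$. By \eqref{inc}, \eqref{gen} and weak compactness, and with \eqref{low} for the term $A_\Ga u$, we obtain
\begin{equation}\label{vf}
\|(\Ga u,\Ga z)(t)\|_{H^1\times X}+\|\nab\Ga u\|_{L^2([0,t];H^1)}\les\ep_0 .
\end{equation}

The remaining terms of $\EE$ are read off from the equations. By \eqref{low} and \eqref{vf} with $\Ga=\p_j$, we have $\|(u,z)\|_{H^2\times H^3}\les\ep_0$. Then \eqref{crude} and \eqref{vf} with $\Ga=\p_t$ give
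\[
\|\De u\|_{H^1}+\|\De z\|_X\le\|\p_tu-F\|_{H^1}+\|\p_tz-N\|_X\les\ep_0 ,
\]
so $\|(u,z)\|_{H^3\times H^4}\les\ep_0$. By \eqref{moser} and \eqref{interp},
\[
\|F\|_{H^2}\les\ep_0\big(\|u\|_\infty+\|\nab z\|_\infty\big)\les\ep_0\big(\|u\|_X+k^{1/2}\big).
\]
Hence $\nab\De u=\nab\p_tu-\nab F$ is $O(\ep_0)$ in $L^2([0,t];H^1)$, by \eqref{low}, \eqref{vf} and $\BB\le1$.

We have shown that $\EE\les\ep_0$. Now \eqref{int2} gives $\BB\les\ep_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Existence and \eqref{bound}.} For $0<\eta\le1$, let $(u^\eta,z^\eta)$ be the maximal solution given by Lemma \ref{local} with the data of Lemma \ref{datalem}. The function $\BB$ is continuous and $\BB(0)\les\ep_0$. By Proposition \ref{boot}, it never reaches $1$. So the solution is global, and $\EE\les\ep_0$ uniformly in $t$ and $\eta$.

These solutions are uniformly bounded in $H^3\times H^4$ and uniformly Lipschitz in time with values in $H^1\times H^2$. By the theorems of Rellich and Arzel\`a--Ascoli, along a sequence $\eta\to0$ they converge to some $(u,z)$ in $H^2_{\rm loc}\times H^3_{\rm loc}$, locally uniformly in time. At each time, $N^\eta$ and $u^\eta\otimes u^\eta+\sigma(z^\eta)$ converge weakly in $L^2$ to the corresponding expressions in $(u,z)$, and so $F^\eta$ converges weakly in $H^{-1}$. It follows that $(u,z)$ solves \eqref{eq} with $\eta=0$, and that $(\Ga u^\eta,\Ga z^\eta)(t)\to(\Ga u,\Ga z)(t)$ in distributions for every $t$ and $\Ga\in\ZZ$. By weak lower semicontinuity, $(u,z)$ satisfies $\EE\les\ep_0$.

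Put $\phi=\Phi(z)$. Then $(u,\phi)$ solves \eqref{sys}, and $\|\phi-Q\|_{H^4}\les\|z\|_{H^4}$. Since $\Ga\phi=D\Phi(z)\Ga z$, the bound \eqref{bound} follows from \eqref{comp}.

\emph{Uniqueness.} Suppose that another solution $(u',\phi')$ agrees with $(u,\phi)$ up to a time $t_0\ge0$. As $\phi'-Q$ is continuous in $H^2\subset L^\infty$, the map $\phi'$ stays near $Q$ for a short time after $t_0$. On that interval $(u',\Phi^{-1}(\phi'))$ solves \eqref{eq} with $\BB$ bounded, so the two solutions agree there by \eqref{lip}. By continuity they agree as long as both are defined.

\emph{Decay.} Lemma \ref{dec} applies to $(u,z)$ with $T=\infty$. Thus $\|z\|_W^4\les\de^{4/3}$ and $\|u\|_6^2\les\|u\|_X^2$ are integrable on $[0,\infty)$. The functions $\|z\|_W^4$ and $\|u\|_6^2$ are also Lipschitz in time, so they tend to zero. This proves \eqref{decay}, since
\[
\|\phi-Q\|_\infty\les\|z\|_W,\qquad\|u\|_\infty\les\|u\|_6^{1/2}\|\nab u\|_6^{1/2}.
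\]

\emph{Scattering.} By \eqref{int1} we may define
\begin{equation}\label{Psi}
\Psi_\infty=2\nab z_0+2\int_0^\infty e^{-is\De}\nab N(s)\,ds\in H^1 .
\end{equation}
Duhamel's formula gives
\[
\|2\nab z(t)-e^{it\De}\Psi_\infty\|_{H^1}\le2\int_t^\infty\|N\|_X\,ds\to0 .
\]
Since $D\Phi(0)\xi=2e_1\Re\xi+2e_2\Im\xi$, the bounds \eqref{P1} and \eqref{comp} yield
\[
\|\p_j\phi-e_1\Re(2\p_jz)-e_2\Im(2\p_jz)\|_{H^1}=\|(D\Phi(z)-D\Phi(0))\p_jz\|_{H^1}\les\|z\|_W\to0 .
\]
Hence \eqref{scatter} holds with $v_\infty=e_1$ and $w_\infty=e_2$.
\end{proof}

\begin{rem}\label{misprint}
The bound \eqref{bound} fails in general if $S$ is replaced by $t\p_t+x\cdot\nab$. Indeed, if it held for both fields, subtraction would give $\|\p_tz\|_X\les t^{-1}$. Since $\|N\|_X$ is integrable, $\|\De z\|_X$ would tend to zero along a sequence of times. So would $\|\nab z\|_2$ by interpolation, and this forces $\Psi_\infty=0$. Now take $u_0=0$ and $z_0=\ep_0f$, where $f\ne0$ is a fixed small test function. By \eqref{Psi} and \eqref{int1}, $\Psi_\infty=2\ep_0\nab f+O(\ep_0^{4/3})$, which is nonzero for small $\ep_0$.
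\end{rem}

\end{document}
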